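# A short proof that the matching distance is exactly computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerber, Lesnick and Oudot proved that the matching distance between two finitely presented 2-parameter persistence modules can be computed exactly in polynomial time, and that it is rational when the grades are rational. We give a short proof. The function to be maximized is continuous, and its graph lies in a union of $O(n^2)$ explicit planes. These two facts alone force a highest point of the graph to be the intersection of three planes from an explicit list. The proof needs no subdivision of the space of lines, no case analysis and no decision procedure. It also works for any fixed number of parameters.

## 1. Introduction

Let $n$ be the total number of generators and relations in the two input presentations. Time and space bounds count arithmetic operations and stored numbers. We prove the following.

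**Theorem 1.** *The matching distance of two finitely presented 2-parameter persistence modules can be computed exactly and deterministically in $O(n^9)$ time and $O(n^2)$ space. If the grades are rational, then the distance is rational or infinite, and the algorithm is strongly polynomial.*

No genericity assumption is made.

### Previous results

The matching distance is due to Cerri, Di Fabio, Ferri, Frosini and Landi [5]. We know of three approaches to its exact computation for finitely presented modules.

* **Kerber, Lesnick and Oudot** [9] proved Theorem 1 with $O(n^{11})$ time and $O(n^4)$ space. Fast matrix multiplication lowers their time to $O(n^{8+\omega})$. They cut the space of slices by $O(n^4)$ lines and show that one pair of grades realizes the bottleneck distance throughout each cell. They then maximize on each cell by a case analysis, with separate arguments for the outer cells.

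* **Bjerkevik and Kerber** [3] have the best bounds we know: $O(n^6\log n)$ deterministic time, and $O(n^5\log^3 n)$ expected time with $O(n^2)$ space. Much of their work serves speed. Without those parts, their proof has four steps.
  1. Find a line arrangement on whose cells the barcode pairings are constant.
  2. Refine it, for each threshold $\lambda$, so that the graph of allowed matches is constant on cells.
  3. Decide whether the distance exceeds $\lambda$ by visiting every cell.
  4. Lift to an arrangement of $O(n^2)$ planes, show that the distance is the height of a vertex, and search these heights with the decision procedure.

* **Bapat, Brooks, Hacker, Landi, Mahler and Stephenson** [1] work in the primal plane. They classify the "switch points" at which the optimal matching can change, and they transport matchings between slices. They also show that the supremum defining the distance is attained, which was left open in [9].

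### What is new

The main contribution is the proof. Each approach above locates the slices at which barcodes or matchings change combinatorially. We show that this is unnecessary. An elementary lemma (Lemma 1) finds a maximizer from two properties of the bottleneck distance: it is continuous, and its value is a difference or half-difference of two grades. We never need to know which two grades these are. The algorithm just solves $3\times3$ linear systems and evaluates a bottleneck distance at each solution. It improves the bounds of [9], but it is slower than the algorithms of [3].

The same proof gives the following extension.

**Theorem 2.** *For each fixed $d\ge2$, Theorem 1 holds for $d$-parameter modules, with time $O(n^{4d+1})$. Moreover, the supremum defining the matching distance is attained by a slice.*

An extension to $d\ge3$ was conjectured in [9]. The survey [4, §6.2] records no work on that case, and we know of no earlier proof.

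### Borrowed ideas

Formula (2) below goes back to [5], and the restriction to a compact rectangle appears in [2, 10]. Triple intersections of $O(n^2)$ planes first appear in [3], with the justification outlined above. Lemma 1 adapts the lexicographic argument of linear programming to continuous selections of affine functions, a classical subject (see [11]). Ethier, Frosini, Quercioli and Tombari [8] also perturb an extremal maximizer, in their study of smooth filtering functions. Lemma 2 is standard, and we prove it in full by the usual matrix reduction [12].

## 2. Definitions

Fix a finite field $\mathbb K$, and order $\mathbb R^d$ coordinatewise. A *presentation* is a matrix over $\mathbb K$ in which each row or column $e$ has a grade $p(e)\in\mathbb R^d$, with $p(i)\le p(j)$ whenever the entry $(i,j)$ is nonzero. It presents the module
$$M_x=\mathrm{Gen}_x/\mathrm{Rel}_x\qquad(x\in\mathbb R^d).$$
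Here $\mathrm{Gen}_x$ is spanned by the standard basis vectors of the rows of grade $\le x$, and $\mathrm{Rel}_x$ is spanned by the columns of grade $\le x$. The structure maps are induced by inclusion.

For $d=1$, such a module is a direct sum of interval modules on intervals $[a,b)$ with $b\le\infty$, called its *bars*. The *cost* of a partial matching between the bars of two modules is the largest of the following numbers, or $0$ if there are none:

* $|a-a'|$ and $|b-b'|$ for each matched pair $[a,b)$, $[a',b')$, where $\infty-\infty=0$;
* $(b-a)/2$ for each unmatched bar $[a,b)$.

The *bottleneck distance* $d_B$ is the least cost of a partial matching. It is unchanged when all endpoints are shifted by a constant, and it is multiplied by $w$ when they are multiplied by $w>0$. Adding empty bars $[c,c)$ does not change it, because $\max(|a-c|,|b-c|)\ge(b-a)/2$.

A *slice* is a line $\ell\subset\mathbb R^d$ with a unit direction vector whose coordinates are all positive. Its *weight* $w(\ell)$ is the smallest of these coordinates. Write $M^\ell$ for the restriction of $M$ to $\ell$, parameterized by arc length. The *matching distance* is
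$$d_{\rm match}(M,N)=\sup_\ell\; w(\ell)\,d_B(M^\ell,N^\ell).$$

We use two textbook facts without proof. First, the multiset of nonempty bars of a module is unique [6]. Second, $d_B$ can be computed from two lists of at most $n$ bars by bipartite matching, in $O(n^3)$ time and $O(n^2)$ space. This computation only compares differences and half-differences of endpoints [7, §VIII.4].

## 3. Proof of Theorem 1

### 3.1 Maximizing a selection of affine functions

**Lemma 1.** *Let $Q=\prod_{i=1}^k[\alpha_i,\beta_i]$, and let $f:Q\to\mathbb R$ be continuous. Let $A$ be a finite set of affine functions such that $f(z)\in\{g(z):g\in A\}$ for every $z\in Q$. Consider the following linear equations in $(\lambda,z)\in\mathbb R^{1+k}$:*
$$\lambda=g(z)\quad(g\in A),\qquad z_i=\alpha_i,\quad z_i=\beta_i\quad(1\le i\le k).$$
*Some $k+1$ of them have a unique common solution $(\lambda^*,z^*)$, which satisfies $z^*\in Q$ and $\lambda^*=f(z^*)=\max_Qf$.*

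*Proof.* Let $(\lambda^*,z^*)$ be the lexicographically largest point of the compact set $\Gamma=\{(f(z),z):z\in Q\}$. Then $\lambda^*=f(z^*)=\max_Q f$. Call an equation *tight* if this point satisfies it. It suffices to show that the tight equations have no other common solution, since they then have rank $k+1$.

Suppose they have another. Then they all hold on a line through $(\lambda^*,z^*)$. Let $(\lambda,z)$ be any point of this line sufficiently close to $(\lambda^*,z^*)$.

We have $z\in Q$, because each inequality defining $Q$ is either strict at $z^*$ or an equality along the whole line. Choose $g\in A$ with $g(z)=f(z)$. The finitely many members of $A$ that differ from $f$ at $z^*$ also differ from it near $z^*$, by continuity. So the equation of $g$ is tight, and $\lambda=g(z)=f(z)$.

Thus $\Gamma$ contains a segment with $(\lambda^*,z^*)$ in its interior. One end of this segment is lexicographically larger than $(\lambda^*,z^*)$, a contradiction. ∎

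### 3.2 The bottleneck distance as a function of the grades

Let $E$ be the set of all rows and columns of the two input matrices, so $|E|=n$. We may assume $n\ge1$. Call $h:E\to\mathbb R$ *admissible* if $h(i)\le h(j)$ for every nonzero entry $(i,j)$ of either matrix. With the grades $h$, the matrices present two 1-parameter modules. Let $B(h)$ be their bottleneck distance.

**Lemma 2.** *The value $B(h)$ can be computed in $O(n^3)$ time and $O(n^2)$ space. Either $B\equiv\infty$, or $B$ is finite and continuous on the set of admissible $h$ and satisfies*
$$B(h)\in\{\,c\,(h(e)-h(e')) : e,e'\in E,\ c\in\{\tfrac12,1\}\,\}.$$

*Proof.* Fix a linear order on $E$, and arrange the rows and columns in this order. Let $C$ be the set of admissible $h$ that are nondecreasing in this order.

For every $h\in C$, two operations preserve the presented module up to isomorphism. Adding a multiple of a column to a later column preserves each $\mathrm{Rel}_x$. Adding a multiple of a row to an earlier row is a change of basis that preserves each $\mathrm{Gen}_x$.

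Go through the columns of each matrix from left to right. If the current column is nonzero, use its lowest nonzero entry to clear first the entries above it and then the entries to its right. This takes $O(n^3)$ operations and leaves at most one nonzero entry in each row and each column. The bars are therefore $[h(i),h(j))$, possibly empty, for each nonzero entry $(i,j)$, and $[h(i),\infty)$ for each zero row $i$. The reduction used only the order, so it is the same for all $h\in C$.

The number of infinite bars is the number of rows minus the rank, whatever the order. If this number differs for the two matrices, then $B\equiv\infty$. Otherwise matchings of finite cost exist, and on $C$ the definition of $d_B$ reads
$$B(h)=\min_\sigma\ \max_{(c,e,e')\in S_\sigma}c\,|h(e)-h(e')|.\tag{1}$$
Here $\sigma$ runs over the matchings that pair all infinite bars with infinite bars. The set $S_\sigma\subseteq\{\frac12,1\}\times E\times E$ lists the terms in the cost of $\sigma$ and does not depend on $h\in C$.

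Formula (1) gives the claim about the values of $B$, and shows that $B$ is continuous on $C$. The finitely many sets $C$ are closed and cover all admissible $h$, so $B$ is continuous. ∎

### 3.3 Combining the lemmas

Exchanging the two coordinates preserves weights and inverts slopes. It therefore suffices to compute the supremum over the slices $y=sx+t$ with $0<s\le1$, and then to repeat the computation with the coordinates exchanged.

Along such a slice $\ell$, the coordinate $y$ grows at rate $w(\ell)$ per unit of arc length. So $w(\ell)\,d_B(M^\ell,N^\ell)$ is the bottleneck distance of the two restrictions parameterized by $y$. The point of $\ell$ at height $y$ is at least the grade $p(e)=(x_e,y_e)$ exactly when $y\ge h_{s,t}(e)$, where
$$h_{s,t}(e)=\max(sx_e+t,\ y_e).\tag{2}$$
Hence these restrictions are presented by the input matrices with the grades $h_{s,t}$, and
$$w(\ell)\,d_B(M^\ell,N^\ell)=B(h_{s,t})=:f(s,t).$$

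One evaluation detects whether $B\equiv\infty$, in which case $d_{\rm match}=\infty$. Assume that this is not the case. Since $h_{s,t}$ is admissible also for $s=0$, Lemma 2 shows that $f$ is defined and continuous on $[0,1]\times\mathbb R$.

Put $T=\max_e(|x_e|+|y_e|)$. For $t\le-T$ we have $h_{s,t}=h_{s,-T}$, and for $t\ge T$ we have $h_{s,t}=h_{s,T}+(t-T)$. By shift invariance and continuity, the supremum we want is the maximum of $f$ on
$$Q=[0,1]\times[-T,T].$$

Let $U$ consist of the affine functions $(s,t)\mapsto sx_e+t$ and $(s,t)\mapsto y_e$ for $e\in E$. By (2) and Lemma 2, the function $f$ satisfies the hypothesis of Lemma 1 with
$$A=\{\,c\,(u-v):u,v\in U,\ c\in\{\tfrac12,1\}\,\}.\tag{3}$$
Lemma 1 therefore shows that the following algorithm returns $\max_Qf$.

> **Algorithm.** List the equations $\lambda=g(s,t)$ for $g\in A$, together with $s=0$, $s=1$, $t=-T$ and $t=T$. For every three of them that have a unique common solution $(\lambda,s,t)$, evaluate $f(s,t)$ if $(s,t)\in Q$. Return the largest value found.

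There are at most $8n^2+4$ equations. The algorithm thus makes $O(n^6)$ evaluations, each taking $O(n^3)$ time. The triples are processed one at a time, so $O(n^2)$ space suffices.

If the grades are rational, then so are the equations, and hence so is the number $\lambda^*=\max_Qf$ of Lemma 1. Every rational number computed is obtained from $O(1)$ input coordinates by $O(1)$ arithmetic operations. It therefore has $O(b)$ bits if the input coordinates have at most $b$ bits. So the algorithm is strongly polynomial, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

If $B\equiv\infty$, every slice gives the value $\infty$. So assume that $B$ is finite.

**Computation.** Parameterize a slice as $\tau\mapsto q+\tau m$ with $\min_i m_i=1$. Then $\tau$ grows at rate $w(\ell)$ per unit of arc length. Put $s_i=1/m_i$ and $t_i=-q_i/m_i$. The inequality $q+\tau m\ge p(e)$ holds exactly when $\tau\ge h_{s,t}(e)$, where now
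$$h_{s,t}(e)=\max_{1\le i\le d}\,\bigl(s_i\,p_i(e)+t_i\bigr).$$
As before, the weighted bottleneck distance on the slice is $f(s,t)=B(h_{s,t})$. The parameters of slices are exactly the pairs $(s,t)\in(0,1]^d\times\mathbb R^d$ with $\max_i s_i=1$. By Lemma 2, $f$ is defined and continuous on all of $[0,1]^d\times\mathbb R^d$.

Let $R=\max_{e,i}|p_i(e)|$. By shift invariance we may assume $\max_i t_i=0$. A term of $h_{s,t}(e)$ with $t_i=0$ is at least $-R$, while a term with $t_i\le-2R$ is at most $-R$. So replacing each $t_i$ by $\max(t_i,-2R)$ leaves $h_{s,t}$ unchanged. By continuity, $d_{\rm match}$ is the maximum of $f$ over the $d^2$ boxes
$$Q_{jk}=\{(s,t)\in[0,1]^d\times[-2R,0]^d:\ s_j=1,\ t_k=0\},\qquad 1\le j,k\le d.$$

Each box has $2d-2$ free coordinates. Let $U$ consist of the at most $dn$ affine functions $s_i\,p_i(e)+t_i$, and define $A$ by (3). Lemma 1 applies to each box. We choose $2d-1$ of $O(n^2)$ equations, which gives $O(n^{4d-2})$ candidate points and total time $O(n^{4d+1})$. The claims about space, rationality and bit size follow as in §3.3.

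**Attainment.** First observe that for every admissible $h$ and every constant $\gamma$,
$$B(\max(h,\gamma))\le B(h).\tag{4}$$
Indeed, any set $C$ in the proof of Lemma 2 that contains $h$ also contains $\max(h,\gamma)$, and this replacement increases no term of (1).

Let $(s,t)\in Q_{jk}$ satisfy $f(s,t)=d_{\rm match}$, and let $Z=\{i:s_i=0\}$. If $Z$ is empty, then $(s,t)$ describes a slice and we are done. Otherwise $h_{s,t}=\max(h',\gamma)$, where
$$\gamma=\max_{i\in Z}t_i,\qquad h'(e)=\max_{i\notin Z}\,\bigl(s_i\,p_i(e)+t_i\bigr)\ \ge\ -3R.$$
The second maximum is over a nonempty set, because $j\notin Z$.

Obtain $(s',t')$ from $(s,t)$ by setting $s'_i=1$ and $t'_i=-4R$ for all $i\in Z$. Then $(s',t')$ describes a slice. The new terms are at most $-3R$, so $h_{s',t'}=h'$. By (4),
$$f(s',t')=B(h')\ge B(h_{s,t})=d_{\rm match}.$$
This slice attains the supremum. ∎
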